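\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Non-existence of first eigenvalue maximizers in K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C55, 35P15, 32W20}
\keywords{Laplacian eigenvalues, maximal metric, K\"ahler class, Monge--Amp\`ere measure, harmonic map.}

\begin{document}

\begin{abstract}
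On a Riemann surface the first Laplace eigenvalue attains its supremum over conformal metrics of fixed area, once conical singularities are allowed. We show that the analogous statement for K\"ahler classes is false in every complex dimension $m\geqslant 2$. We compute the supremum for all K\"ahler classes on the blow-up of $\CP^m$ at a point. It is never attained by a smooth metric. When the exceptional divisor is smaller than an explicit threshold, it is not attained by any positive current of full Monge--Amp\`ere mass, and we identify the limit of all maximizing sequences.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $M$ be a closed Riemann surface, and let $\lambda_1(g)$ be the smallest positive Laplace eigenvalue of a conformal metric $g$. By Hersch~\cite{He} and Yang and Yau~\cite{YY}, this eigenvalue is bounded once the area is fixed. The supremum is now known to be attained. Following work of Nadirashvili and Sire~\cite{NS} and Kokarev~\cite{Ko14}, Petrides~\cite{Pet} proved that every conformal class contains a maximizer, which is smooth apart from finitely many conical points.

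In complex dimension $m\geqslant 2$ the natural substitute for a conformal class with fixed area is a K\"ahler class $\Omega$, and one studies the numbers
$$
\Lambda_k(\Omega)=\sup\{\lambda_k(\omega):\ \omega\text{ is a K\"ahler form in }\Omega\}.
$$
Their finiteness is well understood. It was proved for $k=1$ on projective manifolds by Bourguignon, Li, and Yau~\cite{BLY}, for all $k$ on such manifolds by Kokarev~\cite{Ko20}, and in general by Yuan~\cite{Yu}. The symmetric K\"ahler--Einstein metrics attain $\Lambda_1$ on projective spaces~\cite{BLY}, on Grassmannians~\cite{AGL}, and on all Hermitian symmetric spaces of compact type~\cite{BG}. With the theory on surfaces as a model, Apostolov, Jakobson, and Kokarev~\cite{AJK} introduced the extremal problem for $\lambda_k$ in a K\"ahler class, found its Euler--Lagrange equation, and tested it on K\"ahler--Einstein metrics; see also~\cite{Nar}. Legendre and Sena-Dias~\cite{LS} showed that a toric form of the bound in~\cite{BLY} is attained only on $\CP^m$. These results leave open the first question of the subject: does every K\"ahler class contain a maximizer, at least a singular one?

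\subsection{Maximizers in K\"ahler classes}
We answer this question in the negative, by solving the maximization problem on the blow-up of $\CP^m$ at a point. Up to scale, its K\"ahler classes are $\Omega_t=H-tE$ with $0<t<1$, where $H$ is the hyperplane class and $E$ is the exceptional divisor. Our main result, Theorem~\ref{t:main}, gives $\Lambda_1(\Omega_t)$ for every $t$ in terms of an explicit first order ordinary differential equation. There is an explicit threshold $t_m\in(0,1)$, with $t_2\approx 0.283$, such that
$$
\Lambda_1(\Omega_t)=\frac{4\pi m^2}{m-1}\cdot\frac{1-t^{m-1}}{1-t^m}\qquad\text{if and only if}\qquad t\geqslant t_m.
$$
No class $\Omega_t$ contains a smooth maximizer. For $t<t_m$ there is no maximizer even among closed positive currents of full Monge--Amp\`ere mass. These include all currents with bounded potentials, and in particular all conical metrics. We also describe how compactness fails. For $t<t_m$ there are a smooth K\"ahler form $\omega_*$ and a smooth volume form $\mu_*$ such that, modulo automorphisms, every maximizing sequence satisfies
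$$
\omega_j^{m-1}\longrightarrow\omega_*^{m-1},\qquad \omega_j^m\longrightarrow\mu_*,\qquad\text{while}\quad\mu_*\neq\omega_*^m.
$$

The proof has two parts. In Sect.~\ref{s:relax} we show that $\Lambda_k$ does not change if the volume form in the Rayleigh quotient is allowed to vary independently of the metric. This is a spectral form of the discontinuity of the complex Monge--Amp\`ere operator, discovered by Cegrell~\cite{Ce} and Lelong~\cite{Le}. It links our problem to the optimization of densities studied by Karpukhin and Stern~\cite{KS} and Vinokurov~\cite{Vi}, whose solutions come from harmonic maps into spheres. In Sect.~\ref{s:blowup} we construct a family of maps into $S^{m^2+2m-1}$ whose energy is the same for all metrics in a K\"ahler class. They replace the moment map used in~\cite{BLY}, give the sharp upper bound, and force the solution of the relaxed problem to be unique. This solution turns out not to be a K\"ahler metric with its own volume form.

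The method applies to other manifolds. We compute $\Lambda_1$ for all K\"ahler classes on the Hirzebruch surfaces $\mathbb F_a$, $a\geqslant 1$, and show that none of them contains a smooth or conical maximizer. Classes with the same property exist on certain K3 surfaces, and on a suitable blow-up of any projective manifold of dimension at least two.

\section{A relaxed eigenvalue problem}\label{s:relax}
\subsection{Statement of the problem}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $m\geqslant 2$. Throughout the paper $n=m-1$ and $dd^c=2i\partial\bar\partial$. For a closed positive current $T$ of bidegree $(n,n)$ and a finite positive measure $\mu$ we set
$$
\cE_T(u)=m\int_M du\wedge d^cu\wedge T,\qquad
\lambda_1(T,\mu)=\inf\Big\{\cE_T(u):\int u\,d\mu=0,\ \int u^2d\mu=1\Big\},
$$
where $u\in C^\infty(M)$. When $T$ and $\mu$ are smooth and strictly positive, the min-max principle defines all the eigenvalues $\lambda_k(T,\mu)$. For a K\"ahler form $\omega$ we have $\cE_{\omega^n}(u)=\int\abs{du}^2\omega^m$, and hence $\lambda_k(\omega)=\lambda_k(\omega^n,\omega^m)$.

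\begin{defn}
A \emph{singular K\"ahler metric} in a K\"ahler class $\Omega$ is a closed positive current $\omega\in\Omega$ whose non-pluripolar Monge--Amp\`ere measure $\omega^m$ has mass $\Omega^m$. We put $\lambda_1(\omega)=\lambda_1(\omega^n,\omega^m)$, and call $\omega$ a \emph{maximizer} if $\lambda_1(\omega)\geqslant\Lambda_1(\Omega)$.
\end{defn}

A larger space of test functions could only lower $\lambda_1(\omega)$, so it would not affect our non-existence statements. We use the following facts from~\cite{GZ,BEGZ}. Write $\omega=\omega_0+dd^c\varphi$ with $\omega_0$ K\"ahler, and let $\omega_j=\omega_0+dd^c\max(\varphi,-j)$. The non-pluripolar product $\omega^i$ is the weak limit of $\omega_j^i$, and agrees with $\omega_j^i$ on $\{\varphi>-j\}$. It is closed, represents $\Omega^i$, and puts no mass on hypersurfaces. The Lelong numbers of $\omega$ vanish.

A class is called \emph{ample} if it is a positive real combination of Chern classes of ample line bundles. The next statement is proved at the end of the section.

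\begin{thm}\label{t:relax}
Let $\omega$ be a K\"ahler form in an ample class $\Omega$, and let $\mu$ be a smooth positive volume form of mass $\Omega^m$. Then $\Lambda_k(\Omega)\geqslant\lambda_k(\omega^n,\mu)$ for all $k\geqslant 1$.
\end{thm}

Upper bounds will come from the argument of~\cite{He,LY,BLY}, in the following form.

\begin{lemma}\label{l:hersch}
Let $F$ be a smooth map from $M$ to a Euclidean unit sphere such that $\chi=\sum dF_i\wedge d^cF_i$ is closed and $\int F\,d\mu=0$. Then $\lambda=\lambda_1(T,\mu)$ satisfies $\lambda\,\mu(M)\leqslant m\,[\chi]\cdot[T]$. If equality holds, then
\begin{equation}\label{equality}
\lambda\mu=m\,\chi\wedge T\qquad\text{and}\qquad(dd^cF+F\chi)\wedge T=0.
\end{equation}
\end{lemma}
\begin{proof}
Sum the inequalities $\lambda\int F_i^2d\mu\leqslant\cE_T(F_i)$. In the case of equality each $F_i$ lies in the kernel of the non-negative form $\cE_T(u)-\lambda\int(u-\bar u)^2d\mu$, where $\bar u$ is the mean value of $u$. Thus $-m\,dd^cF\wedge T=\lambda F\mu$. Since $\langle F,dd^cF\rangle=-\chi$, we obtain~\eqref{equality}.
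\end{proof}

\subsection{Discussion and first examples}
Theorem~\ref{t:relax} suggests why maximizers should be rare. A maximizer has to be critical for variations of $T$ and of $\mu$ separately. Formally, this replaces the single equation of~\cite{AJK} by two, while the only unknown is still the K\"ahler potential.

For a first illustration, let $\varpi:M\to\CP^1$ be a holomorphic surjection with connected fibres. Let $\Phi$ be the class of a fibre, and set $c=\Omega^m/(m\,\Omega^n\cdot\Phi)$. Li and Yau~\cite{LY} proved that $\Lambda_1(\Omega)\leqslant 8\pi/c$.

\begin{cor}\label{c:fibration}
{\rm (i)} If $\Omega=\Omega_0+R\Phi$, where $\Omega_0$ is ample and $R$ is sufficiently large, then $\Lambda_1(\Omega)=8\pi/c$.

{\rm (ii)} If $\Lambda_1(\Omega)=8\pi/c$ and $\Omega-c\Phi$ is not nef, then $\Omega$ contains no maximizer that is a smooth K\"ahler form outside a proper analytic subset.
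\end{cor}
\begin{proof}
Let $\sigma$ be the pull-back of the round form of area one.

(i) Take a K\"ahler form $\omega_0\in\Omega_0$, and set $\omega=\omega_0+R\sigma$ and $\mu=mc\,\sigma\wedge\omega_0^n$. The measure $\mu$ has mass $\Omega^m$ and is a uniform limit of positive volume forms. By Theorem~\ref{t:relax} it suffices to show that $\lambda_1(\omega^n,\mu)\geqslant 8\pi/c$. The pull-backs of non-constant spherical harmonics are eigenfunctions of the pair $(\omega^n,\mu)$, with eigenvalues at least $8\pi/c$. Suppose that there is a smaller positive eigenvalue for a sequence $R\to\infty$. Its eigenfunction $u_R$, normalized in $L^2(\sigma\wedge\omega_0^n)$, is orthogonal to all pull-backs, and
$$
\int_M du_R\wedge d^cu_R\wedge(\omega_0^n+nR\,\sigma\wedge\omega_0^{n-1})\leqslant 8\pi.
$$
By Rellich's theorem a subsequence converges in $L^2$ to a function of norm one. The limit is constant on almost every fibre and orthogonal to all pull-backs, which is absurd.

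(ii) Let $\omega$ be such a maximizer. The measure $\varpi_*\omega^m$ has no atoms. By~\cite{He}, after a M\"obius transformation the map $\varpi:M\to S^2$ has zero mean value. Lemma~\ref{l:hersch}, with $\chi=8\pi\sigma$, gives $\tr_\omega(c\sigma)=1$ on the smooth locus of $\omega$. Hence $\omega-c\sigma$ is a closed positive current. Its Lelong numbers vanish, so its class is nef by Demailly's regularization theorem~\cite{De92}.
\end{proof}

For example, let $M$ be obtained from a projective manifold by blowing up the base locus of a Lefschetz pencil in a very ample class $H$, and let $\Omega=H+R\Phi$. Then $\Omega-c\Phi=H-\Phi/m$ has degree $-1/m$ on the exceptional lines. Similarly, on an elliptic K3 surface with a section $O$ and irreducible fibres, the class $\Omega=O+R\Phi$ satisfies $(\Omega-c\Phi)\cdot O=-1$. In both cases there is no smooth or conical maximizer when $R$ is large.

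\subsection{Proof of Theorem~\ref{t:relax}}
We concentrate the volume in a very thin tube around a curve of high degree, whose own metric can be changed freely. Below $p$ is a large integer, $\varepsilon=1/\log p$, and $c$, $C$ are positive constants independent of $p$. We write $\mu=\rho\,\omega^m$, denote by $g$ the metric of $\omega$, and by $\hat B(x,r)$ the balls of $\hat g=pg$. Let $X$ be a maximal $1$-separated subset of $(M,\hat g)$.

The N\'eron--Severi group is cocompact in its real span. Hence there is a Hermitian holomorphic line bundle $L=L_p$ whose local holomorphic frames satisfy $dd^c\log\abs{e}^2=-p\omega'$, where
$$
\omega=\omega'+\omega'',\qquad\omega''=\varepsilon\omega+O(1/p)\quad\text{in every $C^j$-norm}.
$$
The next lemma is a version of the transversality theorem of Donaldson~\cite{Do} and Auroux~\cite{Au}. We include a proof, since our bundles are not powers of a fixed one. By $\delta(\nabla S)$ we denote the $n$-th singular value of $\nabla S$.

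\begin{lemma}
For large $p$ there is a holomorphic section $S$ of $L\otimes\C^n$ such that, with respect to $\hat g$, we have $\abs{\nabla^jS}\leqslant C_j$ for all $j$ and $\abs{S}+\delta(\nabla S)\geqslant c$.
\end{lemma}
\begin{proof}
On a ball of fixed $g$-radius about $x\in X$ choose holomorphic coordinates $z$ and a frame $e$ with $\log\abs{e}^2=-\abs{z}^2+O(p^{-1/2}\abs{z}^3)$. Cut off $e,z_1e,\ldots,z_me$ near the boundary, and correct them by H\"ormander's estimate. The corrections are $O(e^{-cp})$ in every $C^j$-norm. We obtain holomorphic sections $e_{x,0},\ldots,e_{x,m}$ whose $j$-th derivatives are bounded by $C_j\exp(-c\operatorname{dist}_{\hat g}(x,\cdot)^2)$. Their $1$-jets form a uniformly non-degenerate basis at each point of $\hat B(x,1)$.

Let $S=\sum b_{x,i}\,e_{x,i}$, where the $b_{x,i}$ are independent and uniformly distributed in the unit ball of $\C^n$. The upper bounds hold for every choice. Fix a small $\eta>0$, and let $S_x$ be the part of the sum with centres within distance $D=C\sqrt{\log(1/\eta)}$ of $x$. Then $\abs{S-S_x}+\abs{\nabla(S-S_x)}\leqslant\eta$ on $\hat B(x,1)$.

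Consider the event that $\abs{S_x}+\delta(\nabla S_x)<2\eta$ somewhere in $\hat B(x,1)$. It implies the same inequality, with $C\eta$ on the right, at one of the $C\eta^{-2m}$ points of a fixed $\eta$-net. At each point the $1$-jet of $S_x$ is bounded and has bounded probability density. The jets with zero value and rank less than $n$ form an algebraic set of complex codimension $n+2=m+1$. So the event has probability at most $C\eta^{-2m}\eta^{2m+2}=C\eta^2$. It is independent of all but $CD^{2m}$ of the other such events. For a small fixed $\eta$, the Lov\'asz local lemma~\cite[Ch.~5]{AS} shows that with positive probability none of them occurs.
\end{proof}

By the implicit function theorem, $Z=\{S=0\}$ is a smooth curve of uniformly bounded geometry in $(M,\hat g)$. For a small fixed $\eta>0$ the set $N=\{\abs{S}\leqslant\eta\}$ lies in a tubular neighbourhood of $Z$, with nearest point projection $\pr$. Transport $S$ to $Z$ along normal geodesics. Then $(\pr,S)$ identifies $N$ with the bundle of $\eta$-balls in $(L\otimes\C^n)|_Z$, and this map and its inverse have uniformly bounded derivatives.

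Outside $Z$ the form $\alpha=p\omega'+dd^c\log\abs{S}^2$ is the pull-back of a Fubini--Study form by $[S]:M\setminus Z\to\CP^{n-1}$. It is semi-positive, has rank at most $n-1$, and satisfies $\alpha\leqslant Cp\abs{S}^{-2}\omega$. We set
$$
T_p=(4\pi/p)^n[Z],\qquad\nu_p=\omega\wedge T_p.
$$

\begin{lemma}\label{l:curve}
The currents $T_p$ converge weakly to $\omega^n$. There is $R_0$ such that $Z$ meets every ball $\hat B(x,R_0)$. For every $R$ there is $R'$ such that, for large $p$, any two points of $Z\cap\hat B(x,R)$ are joined by a path in $Z\cap\hat B(x,R')$.
\end{lemma}
\begin{proof}
By King's formula~\cite[Ch.~III]{De},
$$
(4\pi)^n[Z]-(p\omega')^n=dd^c\Big(\log\abs{S}^2\sum_{j<n}\alpha^j\wedge(p\omega')^{n-1-j}\Big).
$$
The set $\{\abs{S}\leqslant r\}$ has $g$-volume at most $Cr^{2n}$, so the form in brackets has $L^1$-norm at most $Cp^{n-1}$. This proves the first claim.

For the other two we localize Bott's proof of the Lefschetz theorem~\cite{Bo}. In the coordinates $z$ centred at $x$ let $G=\log\abs{S}^2+\delta_0\sqrt{1+\abs{z}^2}$. For a small fixed $\delta_0>0$, the downward gradient flow of $G$ strictly decreases $\abs{S}$ in $N\setminus Z$. Moreover, $dd^cG$ is negative on the kernel of $\alpha$, which has complex dimension at least two. After a small perturbation outside $N$, the function $G$ is therefore Morse, with all critical points of index at least two.

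Outside $N$ we have $\big|G-\delta_0\abs{z}\big|\leqslant C$. Hence a trajectory starting in $\{\abs{z}\leqslant R\}$ stays in $\{\abs{z}\leqslant R+C\}$ until it enters $N$. It does enter $N$ unless it lies on a stable manifold, and these have codimension at least two. This gives the second claim. A generic path between two points of $Z$ avoids the stable manifolds. Flow each of its points until it first lies in $N$, and then apply $\pr$. This gives the third claim.
\end{proof}

\begin{lemma}\label{l:compact}
Let $u_p\in H^1(Z)$ satisfy $\cE_{T_p}(u_p)+\int u_p^2\,d\nu_p\leqslant C$. Then there is $u\in H^1(M)$ such that, along a subsequence,
\begin{equation}\label{conv}
\limsup\int(u_p-f)^2d\nu_p\leqslant C\int_M(u-f)^2\omega^m\qquad\text{for all }f\in C^\infty(M),
\end{equation}
and $\cE_{\omega^n}(u)\leqslant\liminf\cE_{T_p}(u_p)$.
\end{lemma}
\begin{proof}
We discretize, as in~\cite{Ka}. For $x\in X$ let $u_x$ be the mean value of $u_p$ on $Z\cap\hat B(x,R_0+1)$. The $\nu_p$-measure of this set is comparable to $p^{-m}$. By Lemma~\ref{l:curve}, any two points of $Z\cap\hat B(x,R_0+5)$ are linked by a bounded chain of overlapping intrinsic discs of fixed radius. Hence, for a fixed $R_1$,
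$$
\int_{\hat B(x,R_0+5)}(u_p-u_x)^2d\nu_p\leqslant\frac Cp\int_{\hat B(x,R_1)}du_p\wedge d^cu_p\wedge T_p.
$$
Take a partition of unity $\{\theta_x\}$ subordinate to the balls $\hat B(x,2)$, with bounded $\hat g$-gradients, and let $U_p=\sum u_x\theta_x$. Summing the above inequalities, we see that $U_p$ is bounded in $H^1(M,g)$, and that for smooth $f$
$$
\int(u_p-f)^2d\nu_p\leqslant Cp^{-m}\sum_x(u_x-f(x))^2+O(1/p)\leqslant C\int_M(U_p-f)^2\omega^m+O(1/p).
$$
Now Rellich's theorem gives~\eqref{conv}.

By~\eqref{conv} we may replace $u_p$ by a fixed smooth function, with an arbitrarily small error in $L^2(\nu_p)$. Thus the convergence $T_p\to\omega^n$ lets us pass to the limit in integrals of $u_p$, of Lipschitz functions of $u_p$, and of products of two such sequences, against smooth $2$-forms. Since $T_p$ is closed,
$$
\cE_{T_p}(u_p)\geqslant-2m\int u_p\,dd^cf\wedge T_p-\cE_{T_p}(f)\longrightarrow\cE_{\omega^n}(u)-\cE_{\omega^n}(u-f).
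$$
It remains to let $f$ tend to $u$ in $H^1(M)$.
\end{proof}

\begin{lemma}
There is $\psi=\psi_p\in C^\infty(Z)$, with $-C\leqslant\psi\leqslant-1$ and with bounded $\hat g$-derivatives of each order, such that on $Z$
$$
\omega'+dd^c\psi=\rho_p\,\omega,\qquad c\leqslant\rho_p\leqslant C,\qquad\int(\rho_p-\rho)^2d\nu_p\to 0.
$$
\end{lemma}
\begin{proof}
Solve the Poisson equation $(\omega+dd^c\varphi)\wedge\omega^n=\mu$ on $M$. Then solve $\omega'+dd^c\psi=e^{\psi-\varphi}\rho\,\omega$ on $Z$. The constants $\pm C$ are a super- and a subsolution, so there is a solution with $\abs{\psi}\leqslant C$. Elliptic estimates bound its derivatives, and multiplying the equation by $\psi$ gives $\cE_{T_p}(\psi)\leqslant C$. Any limit $\psi_\infty$ provided by Lemma~\ref{l:compact} is a bounded weak solution of $(\omega+dd^c\psi_\infty)\wedge\omega^n=e^{\psi_\infty-\varphi}\mu$. Testing with $\psi_\infty-\varphi$ shows that $\psi_\infty=\varphi$. Hence $\rho_p=e^{\psi-\varphi}\rho$ has the required properties. Finally, subtract a constant from $\psi$.
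\end{proof}

We now define the metrics. Extend $\psi$ to $N$ as $\psi\circ\pr$, and put $\zeta=e^{-p\psi/2}S$ and $N_0=\{\abs{\zeta}\leqslant 1\}\subset N$. The function
$$
\varphi_p=\psi+p^{-1}(\abs{\zeta}^2-1)\ \text{ on }N_0,\qquad\varphi_p=p^{-1}\log\abs{S}^2\ \text{ on }M\setminus N_0
$$
is of class $C^{1,1}$. The form $\omega_p=\omega+dd^c\varphi_p$ equals $\omega''+\alpha/p$ outside $N_0$, while on $N_0$
\begin{equation}\label{core}
\omega_p=\omega''+(1-\abs{\zeta}^2)(\omega'+dd^c\psi)+\frac{2i}{p}\langle D\zeta\wedge D\zeta\rangle,
\end{equation}
where $D=\nabla+\frac p2(\bar\partial-\partial)\psi$ is a unitary connection.

Identify $N_0$ by $(\pr,\zeta)$ with the unit ball bundle of $(L\otimes\C^n)|_Z$, equipped with the connection $D|_Z$. We claim that the metric of $\omega_p$ on $N_0$ agrees, up to a factor $1+o(1)$, with
\begin{equation}\label{model}
a\,\pr^*(g|_Z)+\frac4p\abs{D\zeta}^2,\qquad a=\frac{\omega''|_Z}{\omega|_Z}+(1-\abs{\zeta}^2)\rho_p.
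\end{equation}
Indeed, $N_0$ lies within distance $Ce^{-p/2}$ of $Z$, and the derivatives of $S$, $\psi$, and $\pr$ are bounded by powers of $p$. So, up to errors of $g$-norm $O(e^{-p/3})$, the connection $D$ is pulled back from $Z$, and on horizontal vectors the first two terms in~\eqref{core} equal $a\,\pr^*\omega$. A vertical vector of unit length for~\eqref{model} has $g$-length $O(e^{-p/3})$. Since $a\geqslant c\varepsilon$, the claim follows.

In particular, $\omega_p$ is bounded and strictly positive. For fixed $p$, mollifying $\varphi_p$ gives smooth K\"ahler forms in $\Omega$ that are uniformly equivalent to $\omega$ and converge to $\omega_p$ almost everywhere. Their eigenvalues converge to those of $\omega_p$. It therefore suffices to show that $\liminf\lambda_k(\omega_p)\geqslant\lambda_k(\omega^n,\mu)$.

Let $u=u_p$ be functions with $\int u^2\omega_p^m+\cE_{\omega_p^n}(u)\leqslant C$. We examine them on three regions.

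\smallskip\noindent\emph{The set $N_0$.} Let $d\beta$ be the normalized Lebesgue measure on the unit ball of $\C^n$, and let $\bar u$ be the fibrewise mean value of $u$. By~\eqref{model}, we have $\omega_p^m=(1+o(1))\,m\,a\,d\beta\,d\nu_p$ and $m\int a\,d\beta=\rho_p+O(\varepsilon)$. The connection preserves $d\beta$, so
\begin{equation}\label{energy-core}
(1+o(1))\,\cE_{\omega_p^n}(u)\geqslant\cE_{T_p}(\bar u)+c\,\varepsilon p\int\abs{\nabla_\zeta u}^2d\beta\,d\nu_p.
\end{equation}
By the Poincar\'e and trace inequalities on the ball, $u-\bar u$ tends to zero in $L^2(d\beta\,d\nu_p)$, and also in $L^2$ on the unit sphere bundle. Hence
\begin{equation}\label{mass-core}
\int_{N_0}u^2\omega_p^m=\int\bar u^2\rho_p\,d\nu_p+o(1).
\end{equation}

\noindent\emph{The set $N\setminus N_0$.} Write $S=r\vartheta$, where $\abs{\vartheta}=1$ and $r_0=e^{p\psi/2}\leqslant r\leqslant\eta$. Relative to $\omega$, the form $\alpha/p$ has two zero eigenvalues and $n-1$ eigenvalues comparable to $r^{-2}$. Thus $\omega_p^m$ is comparable to $\varepsilon^2r\,dr\,d\vartheta\,d\nu_p$. The point $[S]$ is constant along rays, so $\partial_r$ lies in the kernel of $\alpha$, and its squared $\omega_p$-length is at most $C\varepsilon/p$. It follows that $\int(\partial_ru)^2r\,dr\,d\vartheta\,d\nu_p\leqslant C/(\varepsilon p)$. On each ray
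$$
u(r)^2\leqslant 2u(r_0)^2+2\log(1/r_0)\int_{r_0}^\eta(\partial_ru)^2r\,dr,\qquad\log(1/r_0)\leqslant Cp.
$$
Using the bound on the sphere bundle, we obtain $\int u^2r\,dr\,d\vartheta\,d\nu_p\leqslant C/\varepsilon$. Therefore
$$
\int_{N\setminus N_0}u^2\omega_p^m\leqslant C\varepsilon,\qquad\int_{\eta/2\leqslant\abs{S}\leqslant\eta}u^2\omega^m\leqslant C/\varepsilon.
$$

\noindent\emph{The set $M\setminus N$.} Where $\abs{S}\geqslant\eta/2$ we have $\omega_p\geqslant c\varepsilon\omega$ and $\omega_p^m\leqslant C\varepsilon^2\omega^m$. Let $\tilde u$ be the product of $u$ and a cut-off function of $\abs{S}$ that vanishes below $\eta/2$ and equals one above $\eta$. Then $\tilde u$ vanishes on a fixed proportion of each ball $\hat B(x,R_0+1)$. The Poincar\'e inequality on these balls gives
$$
\int_{M\setminus N}u^2\omega_p^m\leqslant\frac{C\varepsilon^2}{p}\int_M\abs{d\tilde u}^2_g\,\omega^m\leqslant C\varepsilon^2\Big(\frac1{p\varepsilon^n}+\frac1\varepsilon\Big)\longrightarrow 0.
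$$

To conclude, pass to a subsequence along which $\lambda_k(\omega_p)$ tends to its lower limit $\lambda$, which we may assume finite. Apply the above to the linear combinations of the first $k+1$ orthonormal eigenfunctions of $\omega_p$. By Lemma~\ref{l:compact} their fibrewise means have limits in $H^1(M)$. No mass remains outside $N_0$, so by~\eqref{mass-core} the limits of the eigenfunctions are orthonormal in $L^2(\mu)$. By~\eqref{energy-core}, the Rayleigh quotient of $(\omega^n,\mu)$ is at most $\lambda$ on their span. Thus $\lambda_k(\omega^n,\mu)\leqslant\lambda$.\qed

\section{The blow-up of a projective space at a point}\label{s:blowup}
\subsection{Statement of the result}
From now on $M$ is the blow-up of $\CP^m$ at the origin of $\C^m$, and $\Omega_t=H-tE$, so that $\Omega_t^m=1-t^m$. Set $\kappa=2m/n$ and $\gamma=\sqrt{\kappa-1}>1$. Applied to the projection $M\to\CP^n$, the inequality of~\cite{BLY,AGL} reads $\Lambda_1(\Omega_t)\leqslant B(t)$, where
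\begin{equation}\label{bly}
B(t):=\frac{2\pi m\kappa\,(1-t^n)}{1-t^m}<\frac{2\pi n\kappa}{t}.
\end{equation}
The strict inequality follows from $\int_t^1y^n\,dy>t\int_t^1y^{n-1}dy$. We define $t_m\in(0,1)$ by
$$
t_m^n=\exp\Big(-4\int_0^1\frac{Q(c)\,dc}{Q(c)^2-c^2+c^4}\Big),\qquad Q(c)=\sqrt{\kappa(\kappa-2+2c^2)}.
$$

The value of $\Lambda_1(\Omega_t)$ is expressed through a vector field on the unit sphere $S^2\subset\R^3$, whose points we write as $f=(f_0,f_1,f_2)$. Let $A={\rm diag}(0,1,\kappa)$, and put
$$
h=\langle Af,f\rangle=f_1^2+\kappa f_2^2,\qquad W=Af-hf,\qquad q^2=\abs{W}^2-f_1^2=\kappa^2f_2^2-h^2.
$$
On the open set $\{\kappa f_2>h\}$, where we take $q>0$, define
$$
\tau=\abs{W}^{-2}(f_1W-q\,f\times W),\qquad\nu=f\times\tau.
$$
Then $(f,\tau,\nu)$ is an orthonormal frame and $W=f_1\tau+q\nu$. In components,
\begin{equation}\label{tau}
\tau=(-\xi f_1,\ 1-\kappa f_2v,\ vf_1),\quad\xi=\frac{hf_0+\gamma^2qf_2}{\abs{W}^2},\quad v=\frac{(\kappa-h)f_2-qf_0}{\abs{W}^2}.
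\end{equation}
Along an orbit of $\tau$ with arclength $\ell$ we have $dh/d\ell=2f_1$. On the equator $\{f_1=0\}$ we have $\tau=(0,{\rm sign}f_0,0)$. The proof of the following lemma is postponed to Sect.~\ref{s:ode}.

\begin{lemma}\label{l:orbit}
For $0<\theta<\pi/2$ the orbit of $\tau$ starting at $(\cos\theta,0,\sin\theta)$ enters $\{f_1>0\}$ and returns to the equator after a finite length, at a point with $f_0<0$. Between its end-points $\xi>0$ and $0<v<1/\gamma$. Let $h_-(\theta)=\kappa\sin^2\theta$ and $h_+(\theta)$ be the initial and final values of $h$, and set
$$
x(\theta)=\exp\Big(-\int_{h_-}^{h_+}\frac{h\,(2-\kappa v^2)}{2q^2}\,dh\Big),
$$
where the integral is taken along the orbit. Then $x$ is continuous, $x(\theta)\to 0$ as $\theta\to 0$, and $(\kappa-h_+)/(\kappa-h_-)\to t_m^n$ as $\theta\to\pi/2$.
\end{lemma}

Note that $2-\kappa v^2\geqslant 2/(m+1)$ on the whole orbit, so $0<x(\theta)<1$. We put $h_\pm(\pi/2)=\kappa$ and
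$$
\cL_\theta(t)=2\pi m\,\frac{h_+(\theta)-t^nh_-(\theta)}{1-t^m},\qquad\text{so that}\quad\cL_{\pi/2}=B.
$$

\begin{thm}\label{t:main}
Let $m\geqslant 2$ and $0<t<1$.
\begin{itemize}
\item[(i)] We have $\Lambda_1(\Omega_t)=\min\{\cL_\theta(t):0<\theta\leqslant\pi/2\}$. This number equals $B(t)$ if and only if $t\geqslant t_m$.
\item[(ii)] The class $\Omega_t$ contains no smooth maximizer.
\item[(iii)] If $t<t_m$, then $\lambda_1(\omega)<\Lambda_1(\Omega_t)$ for every singular K\"ahler metric $\omega\in\Omega_t$.
\item[(iv)] If $t<t_m$, there are a K\"ahler form $\omega_*\in\Omega_t$ and a smooth positive volume form $\mu_*\neq\omega_*^m$ with the following property. Every sequence of K\"ahler forms $\omega_j\in\Omega_t$ with $\lambda_1(\omega_j)\to\Lambda_1(\Omega_t)$ can be moved by automorphisms of $M$ so that $\omega_j^n\to\omega_*^n$ and $\omega_j^m\to\mu_*$ weakly.
\end{itemize}
\end{thm}

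\subsection{Invariant metrics and test maps}
The complement of $E$ and of the hyperplane at infinity $H_\infty$ is $\C^m\setminus\{0\}$. On it let $s=\log\abs{z}$ and $\sigma=(2\pi)^{-1}dd^cs$. Following Calabi~\cite{Ca}, to a positive increasing function $y(s)$ we assign the closed form
$$
\omega[y]=y\,\sigma+(2\pi)^{-1}y'\,ds\wedge d^cs.
$$
Suppose that $y'>0$, and that near $s=\mp\infty$ the function $y$ is smooth in $e^{\pm2s}$ with non-zero derivative at the origin. Then $\omega[y]$ extends to a K\"ahler form in the class $y(+\infty)H-y(-\infty)E$. With $w=y^n$ we have
\begin{equation}\label{power}
\omega[y]^n=w\,\sigma^n+(2\pi)^{-1}w'\,ds\wedge d^cs\wedge\sigma^{n-1}.
\end{equation}

Let $d\varsigma$ be the invariant probability measure on $S^{2m-1}$, and let $P$ be a spherical harmonic of bidegree $(i,j)$ and unit norm. The horizontal Laplacian of the Hopf fibration acts on $P$ by $4ij+2n(i+j)$. Hence $u=g(s)P$ has energy
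\begin{equation}\label{modes}
\cE_{\omega[y]^n}(u)=2\pi m\int_\R\Big(w\big(g'^2+(i-j)^2g^2\big)+\kappa_{ij}\,w'g^2\Big)ds,\qquad\kappa_{ij}=i+j+\frac{2ij}n.
\end{equation}
In particular, $(\kappa_{00},\kappa_{10},\kappa_{11})=(0,1,\kappa)$ is the diagonal of $A$.

Put $Y=z/\abs{z}$ and $\Pi=\sqrt{m/n}\,(YY^*-I/m)$. These maps take values in the unit spheres of $\C^m$ and of the trace-free Hermitian matrices, and their components have bidegrees $(1,0)$ and $(1,1)$. Parametrize an orbit from Lemma~\ref{l:orbit} by $s\in\R$, where $ds=d\ell/f_1$. Then $f'=f_1\tau$ and $h'=2f_1^2$. Our test map is
$$
F=F_\theta=\big(f_0(s),\ f_1(s)Y,\ f_2(s)\Pi\big)\in S^{m^2+2m-1}.
$$

\begin{prop}\label{p:model}
The map $F$ extends smoothly to $M$, and $\chi=\sum dF_i\wedge d^cF_i$ is a K\"ahler form in the class $2\pi(h_+H-h_-E)$. If $t^n=x(\theta)$, there is a K\"ahler form $\omega_*=\omega[y]\in\Omega_t$ such that
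$$
\lambda_1(\omega_*^n,\mu_*)=\cL_\theta(t),\qquad\text{where}\quad\mu_*=m\,\chi\wedge\omega_*^n/\cL_\theta(t).
$$
The form $\mu_*$ has mass $1-t^m$, and $\tr_{\omega_*}\chi=2\pi n\kappa/t$ along $E$.
\end{prop}
\begin{proof}
By~\eqref{tau}, the reflection in the equator takes $\tau$ to $-\tau$. So, as functions of the arclength measured from either end-point, $f_0$ and $f_2$ are even, while $f_1$ is odd with derivative of modulus one. It follows that this arclength is an odd smooth function of $\abs{z}^{\pm1}$ with non-zero derivative. Hence $F$ is smooth on $M$. Computing at a point $z=(r,0,\ldots,0)$, we find
$$
\sum dY_i\wedge d^cY_i=ds\wedge d^cs+2\pi\sigma,\qquad\sum d\Pi_i\wedge d^c\Pi_i=2\pi\kappa\,\sigma,
$$
where the sums run over real components. Thus
$$
\chi=(\abs{f'}^2+f_1^2)\,ds\wedge d^cs+2\pi h\,\sigma=\omega[2\pi h],
$$
which proves the first statement.

Define $w=y^n$ by $w(+\infty)=1$ and
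$$
w'/w=\beta:=f_1^2h\,(2-\kappa v^2)/q^2>0.
$$
Then $w(-\infty)=x(\theta)=t^n$, and by the same parity argument $\omega_*=\omega[y]$ is a K\"ahler form in $\Omega_t$. We have $\chi\wedge\omega_*^n=2\pi(wh)'ds\,d\varsigma$, which gives the mass of $\mu_*$. Further, $\tr_{\omega_*}\chi=2\pi n\,(h+h'/\beta)/y$. At the initial point $v=0$ and $q^2=h(\kappa-h)$, so this trace equals $2\pi n\kappa/t$ on $E$.

Let $e_1=(0,1,0)$. By~\eqref{modes}, the components of $F$ are eigenfunctions of $(\omega_*^n,\mu_*)$ with eigenvalue $\cL_\theta(t)$ precisely when
\begin{equation}\label{harmonic}
w\,(-f''+f_1e_1-h'f)+w'(Af-hf-f')=0.
\end{equation}
The second bracket equals $q\nu$. Write $d\tau/d\ell=-f+k\nu$. Then $f''=f_1\tau_1\tau+f_1^2(k\nu-f)$ and $e_1=f_1f+\tau_1\tau+\nu_1\nu$, so the first bracket equals $(f_1\nu_1-f_1^2k)\nu$. Differentiating $\langle Af,\tau\rangle=f_1$ along the orbit, and taking the $e_1$-component of $W=f_1\tau+q\nu$, we obtain
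$$
kq=\tau_1+h-\tau_1^2-\kappa\tau_2^2,\qquad q\nu_1=f_1(1-h-\tau_1).
$$
Therefore, by~\eqref{tau},
$$
q\,(f_1^2k-f_1\nu_1)=f_1^2\big(2h-(1-\tau_1)^2-\kappa\tau_2^2\big)=f_1^2h\,(2-\kappa v^2)=\beta q^2,
$$
and~\eqref{harmonic} holds.

It remains to see that this is the first eigenvalue. The function $f_0$ is strictly decreasing and has one zero. By Sturm's theory, it is the first non-constant eigenfunction of bidegree $(0,0)$. The functions $f_1$ and $f_2$ are positive, so they are the ground states in bidegrees $(1,0)$ and $(1,1)$. The form~\eqref{modes} dominates that of bidegree $(1,0)$ when $i\neq j$, and that of bidegree $(1,1)$ when $i=j\geqslant 1$. This completes the proof.
\end{proof}

The map $F$ has $m^2+2m$ components. The next lemma shows that $M$ has enough automorphisms to balance all of them.

\begin{lemma}\label{l:balance}
Let $\mu$ be a finite positive measure on $M$ with no mass on hypersurfaces. Then $\int F\circ g\,d\mu=0$ for some automorphism $g$ of $M$ isotopic to the identity.
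\end{lemma}
\begin{proof}
Use homogeneous coordinates $[z_0:z]$, in which $Y=\bar z_0z/(\abs{z_0}\abs{z})$. Let $G$ be the group of transformations
$$
g[z_0:z]=[az_0+l(z):Uz],
$$
where $a>0$, $l$ is a linear form, and $U$ is an upper triangular matrix of norm one with positive diagonal. It acts on $M$ and is diffeomorphic to $\R^{m^2+2m}$.

Up to a linear isomorphism, the moment map of $\CP^m$ is
$$
F^0=\big(1-\tfrac{m+1}m\,y_0,\ \sqrt{y_0(1-y_0)}\,Y,\ y_0\Pi\big),\qquad y_0=\abs{z}^2/(\abs{z_0}^2+\abs{z}^2).
$$
Let $\mu^0$ be the Fubini--Study measure. Join $(F^0,\mu^0)$ to $(F,\mu)$ by a linear path $(F^r,\mu^r)$, and put $\Psi^r(g)=\int F^r\circ g\,d\mu^r$. The singular value decomposition shows that $\Psi^0$ vanishes only at the identity. Its differential there is a multiple of the map taking a triangular matrix to its trace-free Hermitian part, and so is invertible. By degree theory, it suffices to show that the zeros of all $\Psi^r$ lie in a compact set.

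For every $r$, the first coefficient of $F^r$ is positive on $E$ and negative on $H_\infty$. The second is positive off $E\cup H_\infty$, and the third is positive off $E$. Suppose that $\Psi^{r_j}(g_j)=0$ and that $g_j$ leaves every compact set. We may assume that $r_j$ and $U_j$ converge, and that $(a_j,l_j)$ either converges or tends to infinity in a limiting direction. In each of the following cases we pass to the limit by dominated convergence.

If $(a_j,l_j)\to\infty$, then almost every point is carried towards $E$, and the first component of $\Psi^{r_j}(g_j)$ has a positive limit. Otherwise, let $(a,l,U)$ be the limit. It defines a map almost everywhere, with values off $E$. If $U$ is singular, take a unit vector $e$ orthogonal to its image. Then $e^*\Pi e<0$ on the image of the limit map, so the third component has a non-zero limit. If $U$ is invertible, then $a=0$, and the image lies in the hyperplane $z_0=l'(z)$, where $l'=lU^{-1}$. If $l'\neq0$, then $l'(Y)>0$ almost everywhere, and the second component has a non-zero limit. If $l'=0$, the first component has a negative limit. Each case is a contradiction.
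\end{proof}

\begin{lemma}\label{l:rigid}
Let $t^n=x(\theta)$. Let $T$ be a closed positive current in the class $\Omega_t^n$, and let $\mu$ be a positive measure of mass $1-t^m$. If $\int F\,d\mu=0$ and $\lambda_1(T,\mu)\geqslant\cL_\theta(t)$, then $T=\omega_*^n$ and $\mu=\mu_*$.
\end{lemma}
\begin{proof}
Equality holds in Lemma~\ref{l:hersch}, so we have~\eqref{equality}. Let $D$ be $E$ or $H_\infty$. The current $1_DT$ is closed by the Skoda--El Mir theorem~\cite[Ch.~III]{De}. Since $f_0$ is constant on $D$, we get $dd^cf_0\wedge1_DT=dd^c(f_01_DT)=0$. This constant is non-zero, so~\eqref{equality} gives $\chi\wedge1_DT=0$. Hence $1_DT=0$.

We claim that at each point of $\C^m\setminus\{0\}$ the real $(n,n)$-forms $\Theta$ satisfying $(dd^cF+F\chi)\wedge\Theta=0$ are multiples of $\omega_*^n$. By symmetry, take $z=(r,0,\ldots,0)$. For $j\geqslant2$ the component $f_1z_j/\abs{z}$ vanishes at this point. Its complex Hessian there is a non-zero multiple of $dz_j\wedge d\bar z_1$, because $f_1'-f_1=-\kappa f_1f_2v\neq0$. Next, let $(a_{jk})_{j,k\geqslant2}$ be a trace-free Hermitian matrix. The component $f_2\sum a_{jk}z_j\bar z_k/\abs{z}^2$ vanishes at the point, and has complex Hessian $f_2r^{-2}\sum a_{jk}dz_j\wedge d\bar z_k$. These conditions force $\Theta$ to have the form~\eqref{power}, for two real numbers $w$ and $w'$. For such a form the equation reduces to~\eqref{harmonic}. As $q\nu\neq0$, this means that $w'=\beta w$, and the claim follows.

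Thus $T=\rho\,\omega_*^n$ on $\C^m\setminus\{0\}$, for some measure $\rho$. Since $T$ is closed, $d\rho\wedge\omega_*^n=0$, and so $\rho$ is constant. The class of $T$ gives $\rho=1$, and then $\mu=\mu_*$ by~\eqref{equality}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
(i) By Lemmas~\ref{l:hersch} and~\ref{l:balance}, every smooth or singular $\omega\in\Omega_t$ satisfies $\lambda_1(\omega)\leqslant\cL_\theta(t)$ for all $\theta<\pi/2$, and hence also for $\theta=\pi/2$. Proposition~\ref{p:model} and Theorem~\ref{t:relax} give the opposite inequality for the supremum:
\begin{equation}\label{sharp}
\Lambda_1(\Omega_t)=\cL_\theta(t)=\min_{\theta'}\cL_{\theta'}(t)\qquad\text{when }t^n=x(\theta).
\end{equation}
Applying this to $\theta<\theta'<\pi/2$ in both orders, we obtain
$$
x(\theta)\leqslant\frac{h_+(\theta')-h_+(\theta)}{h_-(\theta')-h_-(\theta)}\leqslant x(\theta').
$$
So $x$ is non-decreasing. Letting first $\theta'$ and then $\theta$ tend to $\pi/2$, we see from Lemma~\ref{l:orbit} that $x(\theta)\to t_m^n$. Hence~\eqref{sharp} covers every $t<t_m$. For such $t$ choose $\theta'<\pi/2$ with $x(\theta')>t^n$. We have $\cL_{\theta'}\leqslant B$ at the point $x(\theta')^{1/n}$, and $h_-(\theta')<\kappa$. Therefore $\cL_{\theta'}(t)<B(t)$.

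Now let $t\geqslant t_m$. Fix $\theta<\pi/2$, and let $w$ and $\mu_*$ be given by Proposition~\ref{p:model}. Put $b=(1-t^n)/(1-x(\theta))\leqslant1$. The function $\tilde w=bw+1-b$ defines a K\"ahler form in $\Omega_t$, and by~\eqref{modes} its energy is at least $b\,\cE_{\omega_*^n}$. Apply Theorem~\ref{t:relax} to this form and to the multiple of $\mu_*$ of mass $1-t^m$. We get
$$
(1-t^m)\Lambda_1(\Omega_t)\geqslant2\pi m\,b\,\big(h_+-x(\theta)h_-\big)\geqslant2\pi m\,(1-t^n)\,h_-(\theta).
$$
As $\theta\to\pi/2$, this gives $\Lambda_1(\Omega_t)\geqslant B(t)$.

\smallskip
(iv) Choose $\theta$ with $x(\theta)=t^n$. By Proposition~\ref{p:model} and~\eqref{bly}, along $E$ we have
$$
\frac{\mu_*}{\omega_*^m}=\frac{2\pi n\kappa}{t\,\cL_\theta(t)}>1.
$$
Thus $\mu_*\neq\omega_*^m$. Given a maximizing sequence, use Lemma~\ref{l:balance} to arrange that $\int F\omega_j^m=0$. The masses of $\omega_j^n$ and $\omega_j^m$ are fixed. Any weak limit $(T,\mu)$ of a subsequence satisfies the hypotheses of Lemma~\ref{l:rigid}, since the Poincar\'e inequality for a fixed smooth function passes to the limit. So the limit is $(\omega_*^n,\mu_*)$.

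\smallskip
(iii) Suppose that $\omega=\omega_*+dd^c\varphi$ is a singular maximizer. By Lemmas~\ref{l:balance} and~\ref{l:rigid}, after an automorphism we have $\omega^n=\omega_*^n$ and $\omega^m=\mu_*$. Let $\varphi_j=\max(\varphi,-j)$ and $\omega_j=\omega_*+dd^c\varphi_j$. The currents $\omega_j^n$ and $\omega_*^n$ agree on $\{\varphi>-j\}$ and have the same total mass. So they have the same mass on $\{\varphi\leqslant-j\}$, and this mass is $o(1/j)$ because $\varphi$ is integrable. Hence $\varphi_j\omega_j^n\to\varphi\,\omega_*^n$. Passing to the limit in $\omega_j^m=\omega_*\wedge\omega_j^n+dd^c(\varphi_j\omega_j^n)$, we obtain
$$
\mu_*=\omega_*^m+dd^c\varphi\wedge\omega_*^n.
$$
By elliptic regularity $\varphi$ is smooth. Now $\omega^n=\omega_*^n$ implies $\omega=\omega_*$, and so $\mu_*=\omega_*^m$. This contradicts (iv).

\smallskip
(ii) In view of (iii), we may assume that $t\geqslant t_m$. Let $\omega$ be a smooth maximizer. Automorphisms of $\CP^n$ lift to $M$, so by~\cite{BLY} we may assume that $\int\Pi\,\omega^m=0$. Lemma~\ref{l:hersch}, applied to $\Pi$, gives $2\pi\kappa\tr_\omega\sigma=B(t)$ everywhere. On $E$, the trace of $\sigma|_E$ with respect to $\omega|_E$ is at most $\tr_\omega\sigma$, and its mean value is $n/t$. Thus $B(t)\geqslant2\pi n\kappa/t$, contrary to~\eqref{bly}.\qed

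\subsection{Proof of Lemma~\ref{l:orbit}}\label{s:ode}
Put $a=\gamma f_2+f_0$ and $b=\gamma f_2-f_0$, so that $h=1+ab$. Let $\mathcal C$ be the spherical cap $\{a\geqslant1\}$ with the points $e_0=(1,0,0)$ and $e_2=(0,0,1)$ removed. On $\mathcal C$ we have $0<f_2<1$, and $\tau$ is defined there. Indeed, if $\gamma f_2\leqslant1$, then $b\leqslant1\leqslant a$ and $h\leqslant a+b=2\gamma f_2<\kappa f_2$. If $\gamma f_2>1$, then
$$
h-\kappa f_2\leqslant1+\gamma^2f_2^2-\kappa f_2=(\gamma^2f_2-1)(f_2-1)<0.
$$
On the circle $\{a=1\}$ we have $h=2\gamma f_2$ and $q=(\gamma^2-1)f_2$, and~\eqref{tau} gives $\xi=\gamma v=1$. Since $da/d\ell=f_1(\gamma v-\xi)$, the field $\tau$ is tangent to this circle.

We now prove the inequalities on the connected set $\mathcal U=\{a>1,\ f_1>0\}$. The relations $\langle\tau,f\rangle=0$ and $\abs{\tau}=1$ read
\begin{equation}\label{relations}
\xi f_0+\gamma^2vf_2=1,\qquad(\xi^2+v^2)f_1^2+\kappa^2f_2^2v^2=2\kappa f_2v.
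\end{equation}
They imply that $v>0$. If $\xi=\gamma v$ at some point, they become $\gamma va=1$ and $hv=2f_2$. Then $1+ab=a(a+b)$, that is $a=1$, which is excluded. Near the part of the equator where $f_0>0$, the pair $(\xi,v)$ is close to $(1/f_0,0)$. Hence $\xi>\gamma v$ throughout $\mathcal U$. The second relation in~\eqref{relations} now gives $hv<2f_2$, that is $\gamma v<(a+b)/(1+ab)$. The right hand side is at most one if $b\geqslant1$. If $b<1$, then $f_0>0$, and the first relation gives $1>\gamma va>\gamma v$. Thus $0<v<1/\gamma$ and $\xi>0$ in $\mathcal U$.

Near $e_2$ write $f_0+if_1=re^{i\phi}$, and put $c=\cos\phi$ and $K=\gamma^2+c^2$. Then $\kappa-h=r^2K$ and $q=rQ(c)+O(r^3)$. Along orbits we have
$$
r\,\frac{dr}{d\ell}=-f_1f_2v,\qquad r^2\frac{d\phi}{d\ell}=\nu_2=\frac{q(\kappa-h)f_2+f_0f_1^2}{\abs{W}^2}.
$$
Since $Q\geqslant2\abs{c}$ and $Q>0$, we have $QK+c(1-c^2)>0$. So $\phi$ increases for small $r$, and
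\begin{equation}\label{polar}
\frac{d\log r}{d\phi}=-\frac{(K-Qc)\sin\phi}{QK+c(1-c^2)}+O(r^2).
\end{equation}

The initial point satisfies $a>1$, so the orbit enters $\mathcal U$. While it stays there, $f_2$ increases, and the orbit keeps away from $e_0$. It cannot cross the circle $\{a=1\}$. It also keeps away from $e_2$, because the right hand side of~\eqref{polar} is bounded and $0<\phi<\pi$. It thus stays in a compact subset of $\mathcal C$. If it never returned to the equator, then $dh/d\ell=2f_1$ would force $f_1\to0$, and hence $\abs{df_1/d\ell}\to1$, which is impossible. At the point of return $\tau_1=-1$, and so $f_0<0$. The crossing is transversal, so $h_+$ and $x$ are continuous in $\theta$.

At the final point $b>a>1$, and hence $h_+>2$. Since $df_2/dh=v/2<1/2$, we have $q\leqslant\kappa f_2\leqslant2\kappa h$ on the part of the orbit where $h\geqslant\sin\theta$. For small $\theta$ we have $h_-\leqslant\sin\theta$, and therefore
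$$
\log\frac1{x(\theta)}\geqslant\frac1{4\kappa^2(m+1)}\int_{\sin\theta}^2\frac{dh}h\longrightarrow\infty\qquad\text{as }\theta\to0.
$$

Finally, $(\kappa-h_+)/(\kappa-h_-)$ is the ratio of the values of $r^2$ at $\phi=\pi$ and at $\phi=0$. By~\eqref{polar}, as $\theta\to\pi/2$ its logarithm tends to
$$
-2\int_{-1}^1\frac{K-Qc}{QK+c(1-c^2)}\,dc.
$$
The identity $K^2+c^2(1-c^2)=Q^2+1-c^2$ shows that the even part of the integrand is $Q/(Q^2-c^2+c^4)$. Hence the limit is $\log t_m^n$.\qed

\subsection{Further examples}
Some restriction on $t$ is necessary in Theorem~\ref{t:main}(iii). Consider the singular metric $\omega[y]$, where $y=t$ for $s<0$ and $y=1$ for $s>0$. It has Lipschitz potentials, and its volume is spread uniformly over the sphere $\{s=0\}$. The infimum of the integral in~\eqref{modes} subject to $g(0)=1$ is $\abs{i-j}(1+t^n)+\kappa_{ij}(1-t^n)$. The minimum of these numbers over $(i,j)\neq(0,0)$ is $\min\{2,\kappa(1-t^n)\}$. So this collapsed metric is a maximizer when $t^n\geqslant1/m$. We do not know whether singular maximizers exist for $t_m\leqslant t<m^{-1/n}$.

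We end with the remaining Hirzebruch surfaces. Let $c$ and $\Phi$ be as in Corollary~\ref{c:fibration}, for the ruling of $\mathbb F_a$.

\begin{cor}
For $a\geqslant2$ every K\"ahler class $\Omega$ on $\mathbb F_a$ satisfies $\Lambda_1(\Omega)=8\pi/c$. For $a\geqslant1$ no K\"ahler class on $\mathbb F_a$ contains a maximizer that is a smooth K\"ahler form outside a proper analytic subset.
\end{cor}
\begin{proof}
The surface $\mathbb F_a$ is a compactification of $(\C^2\setminus\{0\})/\mathbb Z_a$. Every K\"ahler class contains forms $\omega=\omega[w]$, where $w$ increases from $w_->0$ to $w_+$, and $c=(w_-+w_+)/2$. The degree of $\Omega-c\Phi$ on the negative section is $w_--c<0$. By Corollary~\ref{c:fibration}(ii) and Theorem~\ref{t:main}, the second statement follows from the first.

Let $a\geqslant2$, and choose $w$ with $\int\abs{s}w'ds\leqslant w_-/4$. We apply Theorem~\ref{t:relax} to $\omega$ and $\mu=2c\,\sigma\wedge\omega$, which is proportional to $w'ds\,d\varsigma$. We have to check that the integral in~\eqref{modes} is at least $4\int w'g^2$, where in bidegree $(0,0)$ we may first subtract a constant from $g$. Only bidegrees with $i-j$ divisible by $a$ occur. If $d=\abs{i-j}\geqslant2$, then $\kappa_{ij}\geqslant2$, and integration by parts gives $\int w(g'^2+d^2g^2)\geqslant d\int w'g^2$. If $i=j\geqslant1$, then $\kappa_{ij}\geqslant4$. If $i=j=0$, the Cauchy--Schwarz inequality gives
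$$
\int w'(g-g(0))^2\leqslant\int\abs{s}w'\cdot\int g'^2\leqslant\frac14\int wg'^2.
$$
Thus $\lambda_1(\omega,\mu)\geqslant8\pi/c$, which matches the upper bound of Li and Yau.
\end{proof}

\end{document}
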